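\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\PG{\mathrm{PG}} \def\GL{\mathrm{GL}} \def\GaL{\Gamma\mathrm{L}}
\def\Tr{\mathrm{Tr}} \def\F{\mathbb{F}}
\def\E{\mathcal{E}} \def\HH{\mathcal{H}} \def\OO{\mathcal{O}} \def\CC{\mathcal{C}}

\title{Transitive pseudo-hyperovals and transitive pseudo-ovoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the pseudo-hyperovals with a transitive collineation group. Bamberg, Glasby, Popiel and Praeger (2016) treated irreducible groups and left the reducible case open. We show that the only examples are obtained by field reduction from the hyperovals of $\PG(2,2)$ and $\PG(2,4)$ and from the Lunelli--Sce hyperoval. It follows that exactly two finite thick generalised quadrangles have a line-transitive group with a point-regular abelian normal subgroup.

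Bamberg and Penttila (2006) determined the pseudo-ovoids of $\PG(4n-1,q)$ with an insoluble transitive group. We remove the assumption of insolubility for all $q$ when $n$ has no prime divisor congruent to $1$ modulo $4$, and for all but finitely many $q$ for every other $n$. For all $n$ and $q$, we prove that a pseudo-ovoid with an abelian transitive group is classical.
\end{abstract}

\section{Preliminaries}
This paper concerns {\em pseudo-hyperovals} and {\em pseudo-ovoids} whose elements are permuted transitively by a group of collineations. Section \ref{sec:hyper} contains the classification of transitive pseudo-hyperovals. In Section \ref{sec:spread} we relate pseudo-ovoids with a soluble transitive group to Desarguesian spreads, and in Section \ref{sec:ovoid} we use this relation to show that they are elementary. Throughout, $p$ is a prime and
\[ q=p^h,\qquad m=hn,\qquad Q=q^n=p^m. \]
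A subspace of a projective space is identified with the corresponding subspace of the underlying vector space $V$.

\begin{definition}
A {\em pseudo-hyperoval} of $\PG(3n-1,q)$ consists of $Q+2$ subspaces of projective dimension $n-1$, every three of which span the whole space.
\end{definition}

Pseudo-hyperovals exist only for $q$ even \cite{Thas71}.

\begin{definition}
A {\em pseudo-ovoid}, or {\em egg}, of $\PG(4n-1,q)$ is a set $\E$ of $Q^2+1$ subspaces of projective dimension $n-1$ such that every three span a $(3n-1)$-space, and every $X\in\E$ lies in a $(3n-1)$-space $T_X$ meeting no other element of $\E$. The space $T_X$ is unique and is the {\em tangent space} at $X$.
\end{definition}

Under {\em field reduction}, the points of $\PG(k-1,Q)$ become the elements of a {\em Desarguesian $(n-1)$-spread} of $\PG(kn-1,q)$. Hyperovals and ovoids become pseudo-hyperovals and pseudo-ovoids, which are called {\em elementary}. A pseudo-ovoid obtained from an elliptic quadric is {\em classical}. Non-elementary pseudo-ovoids exist for $q$ odd. For $q$ even, it is not known whether all pseudo-hyperovals and pseudo-ovoids are elementary \cite[Open problems 3 and 7]{HT}. We will use the following standard facts.

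\begin{theorem}{\rm \cite[Chapter 8]{FGQ}}\label{basic}
Let $\E$ be a pseudo-ovoid of $\PG(4n-1,q)$.
\begin{enumerate}
\item[$(i)$] A hyperplane contains exactly one element of $\E$ if it contains a tangent space, and exactly $Q+1$ elements otherwise.
\item[$(ii)$] The tangent spaces form a pseudo-ovoid of the dual space.
\item[$(iii)$] The endomorphisms of the additive group $V$ that map every element of $\E$ into itself form a field, the {\em kernel} of $\E$.
\end{enumerate}
\end{theorem}

\begin{definition}
A pseudo-hyperoval or pseudo-ovoid is {\em transitive} if its stabiliser in the full collineation group is transitive on its elements.
\end{definition}

Korchm\'aros \cite{Korchmaros} showed that the transitive hyperovals are those of $\PG(2,2)$ and $\PG(2,4)$, together with the Lunelli--Sce hyperoval of $\PG(2,16)$. For pseudo-hyperovals, the following is known.

\begin{theorem}{\rm \cite[Proposition 1.2 and Theorem 1.4]{BGPP}}\label{BGPP}
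\begin{enumerate}
\item[$(i)$] If $m\leq4$, a transitive pseudo-hyperoval of $\PG(3n-1,q)$ arises by field reduction from one of the three transitive hyperovals.
\item[$(ii)$] If $m\geq5$, no pseudo-hyperoval of $\PG(3n-1,q)$ admits an irreducible transitive group.
\end{enumerate}
\end{theorem}

For $m=4$, part $(i)$ rests on a computer classification. Part $(ii)$ depends on the classification of finite simple groups. The reducible case is left open in \cite{BGPP}, where it is pointed out that a full classification would determine a natural class of line-transitive generalised quadrangles. Theorem \ref{hyper} gives this classification, and its proof does not use part $(ii)$.

The corresponding results for ovoids and pseudo-ovoids are as follows.

\begin{theorem}{\rm \cite{Barlotti,Panella,BS}}\label{ovoids}
For $Q$ odd, every ovoid of $\PG(3,Q)$ is an elliptic quadric. For $Q$ even, every transitive ovoid of $\PG(3,Q)$ is an elliptic quadric or a Suzuki--Tits ovoid.
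\end{theorem}

\begin{theorem}{\rm \cite{BP}}\label{BP}
A pseudo-ovoid of $\PG(4n-1,q)$, $n>1$, with an insoluble transitive group of collineations arises by field reduction from an elliptic quadric or a Suzuki--Tits ovoid.
\end{theorem}

Let $d(n,q)$ be the largest odd divisor of $\gcd(hn,q^{2n}+1)$. In Theorem \ref{main} we reach the conclusion of Theorem \ref{BP} for every transitive group, provided that $2d(n,q)\leq q$. For each $n$, this inequality fails for only finitely many $q$. When it fails, we settle the soluble case only for abelian groups (Theorem \ref{abelian}). The paper \cite{BP} also deals with pseudo-ovals, which we do not consider.

Finally, a {\em primitive prime divisor} of $p^e-1$ is a prime $r$ modulo which $p$ has order $e$. Such a prime satisfies $r\equiv1\pmod e$. By Zsigmondy's theorem \cite{Zsigmondy}, it exists whenever $e>2$ and $(p,e)\neq(2,6)$.

\section{Transitive pseudo-hyperovals}\label{sec:hyper}
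\subsection{The classification}
We work with the same primitive prime divisors as in \cite{BGPP}, but we only need to study a single element of prime order.

\begin{lemma}\label{noppd}
Let $\HH$ be a pseudo-hyperoval of $\PG(3n-1,q)$ with $m\geq5$, and let $r$ be a primitive prime divisor of $2^{2m-2}-1$. Then no element of order $r$ of $\GaL(3n,q)$ stabilises $\HH$.
\end{lemma}
\begin{proof}
View $V$ as a $3m$-dimensional space over $\F_2$. For $X\in\HH$, the other $Q+1$ elements of $\HH$ induce a spread of $V/X$, and every hyperplane of $V/X$ contains exactly one element of this spread. So every hyperplane of $V$ through $X$ contains exactly two elements of $\HH$.

Suppose that $g$ has order $r$ and stabilises $\HH$. Every non-trivial irreducible $\F_2\langle g\rangle$-module has dimension $2m-2$, and $2(2m-2)>3m$. By Maschke's theorem, the linear forms on $V$ fixed by $g$ form a space of dimension $3m-(2m-2)=m+2$.

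Let $X\in\HH$. The linear forms vanishing on $X$ form a space of dimension $2m$. Since $2m+(m+2)>3m$, some hyperplane through $X$ is fixed by $g$. Now $g$ permutes the two elements of $\HH$ in this hyperplane and has odd order, so it fixes $X$. As $\dim X=m<2m-2$, it acts trivially on $X$. This holds for every $X\in\HH$, and therefore $g=1$, a contradiction.
\end{proof}

\begin{theorem}\label{hyper}
A pseudo-hyperoval is transitive if and only if it arises by field reduction from the hyperoval of $\PG(2,2)$, the hyperoval of $\PG(2,4)$ or the Lunelli--Sce hyperoval of $\PG(2,16)$.
\end{theorem}
\begin{proof}
The listed examples are transitive. Conversely, the order of a transitive group is divisible by $2^m+2=2(2^{m-1}+1)$. If $m\geq5$, a primitive prime divisor of $2^{2m-2}-1$ exists and divides $2^{m-1}+1$, contradicting Lemma \ref{noppd}. So $m\leq4$, and Theorem \ref{BGPP}$(i)$ applies.
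\end{proof}

\subsection{A consequence for generalised quadrangles}
A pseudo-hyperoval $\HH$ defines a generalised quadrangle of order $(Q-1,Q+1)$, whose points are the vectors of $V$ and whose lines are the cosets of the elements of $\HH$. When $\HH$ arises from a hyperoval $\OO$, this is the quadrangle $T_2^*(\OO)$. The next statement was proved in \cite[Corollary 1.5]{BGPP} for point-primitive groups.

\begin{corollary}
Suppose that a finite thick generalised quadrangle has a line-transitive group of automorphisms with a point-regular abelian normal subgroup. Then it is isomorphic to $T_2^*(\OO)$, where $\OO$ is the hyperoval of $\PG(2,4)$ or the Lunelli--Sce hyperoval.
\end{corollary}
\begin{proof}
By \cite{DWT}, the quadrangle is defined by a pseudo-hyperoval, with $V$ the abelian normal subgroup. By \cite[Theorem 1.1]{BGPP}, this pseudo-hyperoval is transitive. Apply Theorem \ref{hyper}, noting that the quadrangle is not thick when $Q=2$.
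\end{proof}

\section{Soluble transitive groups and Desarguesian spreads}\label{sec:spread}
From now on we use the fields
\[ F=\F_Q\ \subset\ L=\F_{Q^2}\ \subset\ K=\F_{Q^4}. \]
For $z\in K$ put $\bar z=z^{Q^2}$ and $N(z)=z\bar z\in L$. The group $U=\{z\in K\mid N(z)=1\}$ is cyclic of order $Q^2+1$ and acts on $K$ by multiplication. We write $\GaL_1(K)$ for the group of maps $z\mapsto cz^\sigma$, with $c\in K^*$ and $\sigma$ an automorphism of $K$.

If we take $V=K$, then the sets $Fx$, $x\in K^*$, form a Desarguesian $(n-1)$-spread of $\PG(4n-1,q)$, and the sets $Lx$ form a Desarguesian $(2n-1)$-spread. The first lemma puts us in this model. It uses a standard argument on soluble linear groups (compare \cite[\S6]{ManzWolf}).

\begin{lemma}\label{group}
Let $Q\neq3$, and let $G$ be a soluble subgroup of $\GaL(4n,q)$ that contains the scalars and has order divisible by $Q^2+1$. Then the $\F_q$-space $V$ can be identified with $K$ in such a way that $G\leq\GaL_1(K)$ and $G$ contains the subgroup of index $d(n,q)$ of $U$. If $G/\F_q^*$ is abelian, then $G$ contains $U$.
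\end{lemma}
\begin{proof}
Regard $G$ as a subgroup of $\GL(4m,p)$. Let $r$ be a primitive prime divisor of $p^{4m}-1$. Then $r$ divides $Q^2+1$ and $r\geq4m+1$. A Sylow $r$-subgroup $R$ of $G$ lies in a Singer group, so it is cyclic, and its subgroup $R_0$ of order $r$ is irreducible on $V$. In particular, $G$ has no non-trivial normal $p$-subgroup.

The restriction of $V$ to a normal subgroup of $G$ has at most $4m<r$ homogeneous components. They are all fixed by $R_0$, so there is only one. Hence an abelian normal subgroup of $G$ spans a field of degree at most $4m$ over $\F_p$. Such a subgroup is therefore cyclic and centralised by $R$.

We claim that $R_0$ is normal in $G$ for some choice of $r$. Suppose that $R_0$ is not normal. Then the Fitting subgroup of $G$ has order prime to $r$, and it contains its own centraliser. So, for some prime $s\neq p,r$, there is a normal $s$-subgroup $E$ of $G$ that is not centralised by $R_0$. Choose $E$ minimal. The normal closure $M$ of $R_0$ centralises every proper subgroup of $E$ that is normal in $G$. By coprime action $[E,R_0,R_0]=[E,R_0]\neq1$, so $E=[E,M]\leq M$. Thus the Frattini subgroup of $E$ is central in $E$.

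By the second paragraph, $E$ is non-abelian, and $Z(E)$ is cyclic and centralised by $R$. Commutation makes $E/Z(E)$ a symplectic space over $\F_s$, of dimension $2a$ say, on which $R$ acts faithfully by isometries. Let $e$ be the order of $s$ modulo $|R|$, which is the dimension of a faithful irreducible $R$-submodule of this space. If $e$ is even, then $|R|$ divides $s^{e/2}+1$. If $e$ is odd, the submodule is totally isotropic, so $e\leq a$. In both cases $|R|\leq s^a+1$. On the other hand, every absolutely irreducible constituent of the $E$-module $V$ is faithful on $Z(E)$, and so has degree $s^a$. Hence $s^a$ divides $4m$, and
\[ 4m+1\leq r\leq|R|\leq s^a+1\leq4m+1. \]
So $|R|=r=4m+1$ and $s=2$. In particular $p$ is odd and $m$ is a power of $2$. Then every odd prime divisor of $p^{2m}+1$ is a primitive prime divisor of $p^{4m}-1$. If the claim failed for all of them, we would get $p^{2m}+1=2(4m+1)$, that is, $Q=3$. This proves the claim.

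The centraliser of $R_0$ in $\mathrm{End}_{\F_p}(V)$ is a field of order $p^{4m}$, which we identify with $K$ and with $V$. It is normalised by $G$, so $G\leq\GaL_1(K)$. It contains the scalars $\F_q^*$, since these form an abelian normal subgroup of $G$.

The index of $G\cap K^*$ in $G$ divides $4m$, so $|G\cap K^*|$ is divisible by $(Q^2+1)/\gcd(4m,Q^2+1)$. If $p$ is odd, then $Q^2+1\equiv2\pmod4$ and $-1\in G$. Thus, for every $p$, the cyclic group $G\cap K^*$ has order divisible by $(Q^2+1)/d(n,q)$, as required. Finally, if $G/\F_q^*$ is abelian, then $[R_0,G]\leq R_0\cap\F_q^*=1$. So $G\leq K^*$, and hence $U\leq G$.
\end{proof}

This leads us to the following hypothesis.
\begin{itemize}
\item[$(*)$] $\E$ is a pseudo-ovoid consisting of $\F_q$-subspaces of $K$, and it is invariant under a subgroup $W$ of $U$ of odd index $d$, where $2d\leq q$.
\end{itemize}

\begin{lemma}\label{orbits}
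Assume $(*)$. The stabiliser in $W$ of an element of $\E$ is $\{\pm1\}$. Hence $W$ has $d$ orbits on $\E$ if $q$ is even, and $2d$ orbits if $q$ is odd.
\end{lemma}
\begin{proof}
If $wX=X$, then $X$ is a vector space of size $Q$ over $\F_p(w)$. So $w\in F$ and $1=N(w)=w^2$. Since $d$ is odd, $-1\in W$.
\end{proof}

The map $z\mapsto\bar z$ is not assumed to preserve $\E$. However, it is additive and it preserves every orbit of $U$ on $K$, which is enough for the next lemma.

\begin{lemma}\label{spread}
Assume $(*)$. Then every element of $\E$ is contained in an element $Lx$ of the Desarguesian $(2n-1)$-spread.
\end{lemma}
\begin{proof}
It suffices to show that every projective line $\ell$ of an element $X\in\E$ lies in some $Lx$. Assign to each point $\F_qz$ of $\ell$ the coset $(\bar z/z)W$ in $U/W$. Since $q+1>2d$, three points of $\ell$ receive the same coset $uW$. Choose vectors $z_1,z_2,z_3$ representing them with $z_1+z_2+z_3=0$, and write $\bar z_i=uw_iz_i$ with $w_i\in W$. From $\bar z_1+\bar z_2+\bar z_3=0$ we get
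\[ w_1z_1+w_2z_2+w_3z_3=0,\qquad 0\neq w_iz_i\in w_iX\in\E. \]
The sum of two or three distinct elements of $\E$ is direct, so $w_1X=w_2X=w_3X$. By Lemma \ref{orbits}, the $w_i$ are equal up to sign. Two of them are therefore equal, say $w_1=w_2$. Then $\overline{z_1/z_2}=z_1/z_2$, so $\ell\subseteq Lz_2$.
\end{proof}

To pass from the $(2n-1)$-spread to the $(n-1)$-spread we use the tangent spaces. Let $\psi(z)=\exp(2\pi i\,\Tr_{K/\F_p}(z)/p)$, and put $\hat f(y)=\sum_{z\in K}f(z)\psi(yz)$ for $f:K\to\mathbb{C}$. For $X\in\E$ let
\[ X^*=\{y\in K\mid \Tr_{K/\F_q}(yz)=0\text{ for all }z\in T_X\}. \]
By Theorem \ref{basic}$(ii)$, the spaces $X^*$ form a pseudo-ovoid $\E^*$. As $(wX)^*=w^{-1}X^*$, the pseudo-ovoid $\E^*$ satisfies $(*)$ whenever $\E$ does. Define $f_\E:K\to\mathbb{Z}$ by
\[ f_\E(z)=|\{X\in\E\mid z\in X\}|-Q(Q+1)\delta_{z,0}. \]
The following is the usual duality for two-weight sets \cite{Delsarte}.

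\begin{lemma}\label{fourier}
We have $\hat f_\E=-Q^2f_{\E^*}$.
\end{lemma}
\begin{proof}
For $y\neq0$, let $t$ be the number of elements of $\E$ in the hyperplane $\Tr_{K/\F_q}(yz)=0$. Then $\hat f_\E(y)=Qt-Q(Q+1)$. By Theorem \ref{basic}$(i)$, this equals $-Q^2$ if $y$ lies in an element of $\E^*$, and $0$ otherwise. Moreover $\hat f_\E(0)=Q^2(Q-1)$ and $f_{\E^*}(0)=1-Q$.
\end{proof}

\section{Characterising transitive pseudo-ovoids}\label{sec:ovoid}
For a finite $\F_q$-subspace $B$ of a field, the polynomial $\prod_{b\in B}(x-b)$ is a {\em $q$-polynomial}: all its exponents are powers of $q$. Its coefficient of $x$ is non-zero. A $q$-polynomial vanishing on $B$ can be written as $u\big(\prod_{b\in B}(x-b)\big)$ for some $q$-polynomial $u$ \cite{Ore}.

\subsection{Even characteristic}
The next lemma is a form of a theorem of Csajb\'ok \cite{Csajbok}. We include the polynomial proof, which is essentially that of Mattarei \cite{Mattarei}.

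\begin{lemma}\label{inverse}
Let $C$ and $C'$ be $\F_q$-subspaces of $L$ of size $Q$. If more than $2Q/q-2$ non-zero elements of $C$ have their inverse in $C'$, then $C$ is an $F$-subspace.
\end{lemma}
\begin{proof}
The non-zero elements of $C$ and $C'$ are the roots of polynomials $x^{Q-1}+a(x)$ and $x^{Q-1}+b(x)$ respectively, where $a$ and $b$ have degree at most $Q/q-1$ and $a(0)\neq0$. If $x\in C$ and $1/x\in C'$, then $a(x)b(1/x)=1$. This equation has at most $2Q/q-2$ solutions unless it is an identity of Laurent polynomials. So it is an identity, and $a$ is a monomial. Thus $a$ is constant, and $C$ is closed under multiplication by $F$.
\end{proof}

\begin{theorem}\label{even}
Assume $(*)$, with $q$ even. Then every element of $\E$ has the form $Fx$.
\end{theorem}
\begin{proof}
By Lemma \ref{spread}, every element $Y$ of $\E$ or $\E^*$ can be written as $Ax$, with $A$ an $\F_q$-subspace of $L$. Since $q$ is even, $N(Y)=\{a^2N(x)\mid a\in A\}$ is an $\F_q$-subspace of $L$ of size $Q$. So is
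\[ C_Y=\{\lambda\in L\mid \psi_L(\lambda s)=1\text{ for all }s\in N(Y)\}, \]
where $\psi_L(s)=(-1)^{\Tr_{L/\F_2}(s)}$. The space $C_Y$ depends only on the $W$-orbit of $Y$.

For $\lambda\in L^*$ put $g_\lambda(z)=\psi_L(\lambda N(z))$. The sum of $g_\lambda$ over $Y$ is $Q$ if $\lambda\in C_Y$, and $0$ otherwise. Its sum over $K$ is $1-(Q^2+1)=-Q^2$. From
\[ \lambda N(z)+yz+\bar y\bar z=\lambda N(z+\bar y/\lambda)+N(y)/\lambda \]
we obtain $\hat g_\lambda=-Q^2g_{1/\lambda}$. Now $\sum\hat f_\E\,g_\lambda=\sum f_\E\,\hat g_\lambda$, where the sums run over $K$, so Lemma \ref{fourier} gives $\sum f_{\E^*}g_\lambda=\sum f_\E\,g_{1/\lambda}$. In other words,
\[ |\{Y\in\E^*\mid\lambda\in C_Y\}|=|\{X\in\E\mid 1/\lambda\in C_X\}|\qquad\text{for all }\lambda\in L^*. \]

Fix $X=Ax\in\E$. The inverses of the $Q-1$ non-zero elements of $C_X$ are covered by the spaces $C_Y$, $Y\in\E^*$. By Lemma \ref{orbits} there are at most $d$ such spaces. One of them contains at least $(Q-1)/d\geq2(Q-1)/q>2Q/q-2$ of these inverses. By Lemma \ref{inverse}, $C_X$ is an $F$-subspace. Hence so is $N(X)$, and so is $A$, because squaring is an automorphism of $L$.
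\end{proof}

\subsection{Odd characteristic}
For $q$ odd the set $N(X)$ is no longer a subspace, and we work with power sums instead. Let $s_p(k)$ be the sum of the digits of $k$ in base $p$.

\begin{lemma}\label{powersum}
Assume $(*)$. If $0<j<Q^2-1$ and $s_p(j)<m(p-1)$, then
\[ \sum_{X\in\E}\sum_{z\in X}N(z)^j=0. \]
\end{lemma}
\begin{proof}
Put $k=j(Q^2+1)$, so that $0<k<Q^4-1$ and $s_p(k)=2s_p(j)<2m(p-1)$. Let $\omega$ be the Teichm\"uller character of $K^*$, and normalise the corresponding valuation so that $p$ has value $p-1$. By Stickelberger's theorem \cite[Chapter 11]{BEW}, the Gauss sum $\Gamma=\sum_{y\neq0}\omega^{-k}(y)\psi(y)$ has value $s_p(k)$. We have
\[ \sum_{y\neq0}\omega^{-k}(y)\hat f_\E(y)=\Gamma\sum_{z\neq0}\omega^k(z)f_\E(z). \]
By Lemma \ref{fourier}, the left-hand side has value at least $2m(p-1)$. So the sum on the right has positive value. Its reduction to the residue field $K$ is the sum in the statement.
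\end{proof}

Assume $(*)$ with $q$ odd. For $X\in\E$ define
\[ B_X=\{b\in K\mid b^2\in N(X)\}. \]
By Lemma \ref{spread}, $X=Az$ for some $z\in K^*$ and some $\F_q$-subspace $A$ of $L$. Choose $\gamma\in K$ with $\gamma^2=N(z)$. Then $N(az)=(a\gamma)^2$ for $a\in A$. Therefore $B_X=A\gamma$ is an $\F_q$-subspace of size $Q$, and
\begin{equation}\label{transfer}
\sum_{y\in X}N(y)^j=\sum_{b\in B_X}b^{2j}.
\end{equation}
Write
\[ e_X(x)=\prod_{b\in B_X}(x-b)=x^Q+\sum_{s=0}^{n-1}a_s(X)x^{q^s}. \]

\begin{definition}
Two elements $X,Y\in\E$ are {\em related} if $a_s(X)=a_s(Y)$ for $1\leq s\leq n-1$.
\end{definition}

The space $B_X$ depends only on the $W$-orbit of $X$. By Lemma \ref{orbits}, there are at most $2d\leq q$ classes of related elements.

\begin{lemma}\label{classes}
For every class $\CC$ of related elements, $\sum_{X\in\CC}a_0(X)=0$.
\end{lemma}
\begin{proof}
Following Carlitz \cite{Carlitz}, we read off the power sums of $B_X$ from the logarithmic derivative of $e_X$. As series in $1/x$,
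\begin{equation}\label{series}
\sum_{k\geq0}\Big(\sum_{b\in B_X}b^k\Big)x^{-k-1}=\frac{a_0(X)}{e_X(x)}
=a_0(X)\,x^{-Q}\sum_{l\geq0}\Big(-\sum_{s=0}^{n-1}a_s(X)x^{-(Q-q^s)}\Big)^{l}.
\end{equation}
Take non-negative integers $l_0,\ldots,l_{n-1}$ with $l_0=0$ and with sum $l\leq q-1$, and put
\[ k=Q-1+\sum_sl_s(Q-q^s). \]

We first check that no other tuple of non-negative integers gives the same $k$. For a tuple with sum $t$, the number $k-Q+1$ lies between $tQ(1-1/q)$ and $t(Q-1)$. For $t\leq q-1$ we have $t(Q-1)<(t+1)Q(1-1/q)$. So every tuple giving $k$ has sum $l$, and its entries are then the digits of $lQ+Q-1-k$ in base $q$. Hence (\ref{series}) yields
\begin{equation}\label{coefficient}
\sum_{b\in B_X}b^k=(-1)^l\binom{l}{l_1,\ldots,l_{n-1}}a_0(X)\prod_{s=1}^{n-1}a_s(X)^{l_s}.
\end{equation}

We claim that the sum of (\ref{coefficient}) over all $X\in\E$ is zero. We may assume that $p$ does not divide the multinomial coefficient, that is, $s_p(l)=\sum_ss_p(l_s)$. Since $k=lQ+(Q-1-\sum_sl_sq^s)$, this gives $s_p(k)=m(p-1)$. The number $k$ is even and smaller than $qQ$, and $k\equiv-1\pmod q$ because $l_0=0$. So $k=2j$, where
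\[ j=\frac{q-1}{2}+qj',\qquad 0\leq2j'<p^m. \]
When $j$ is added to itself in base $p$, there is no carry from the lowest $h$ digits, and the addition $j'+j'$ has at most $m-1$ carries. Each carry lowers the digit sum by $p-1$, so
\[ 2s_p(j)\leq s_p(k)+(m-1)(p-1)<2m(p-1). \]
As $0<j<Q^2-1$, the claim follows from (\ref{transfer}) and Lemma \ref{powersum}.

Let $\theta_1,\ldots,\theta_{n-1}$ be indeterminates. For a class $\CC$, put $y_\CC=\sum_{s=1}^{n-1}a_s(X)\theta_s$, where $X\in\CC$. By the claim and the multinomial theorem,
\[ \sum_{\CC}\Big(\sum_{X\in\CC}a_0(X)\Big)y_\CC^{\,l}=0\qquad\text{for }l=0,\ldots,q-1. \]
The $y_\CC$ are distinct and there are at most $q$ of them. This Vandermonde system therefore has only the trivial solution.
\end{proof}

\begin{theorem}\label{odd}
Assume $(*)$, with $q$ odd, and suppose that a subgroup $G$ of $\GaL_1(K)$ acts transitively on $\E$. Then every element of $\E$ has the form $Fx$.
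\end{theorem}
\begin{proof}
Suppose that the element $z\mapsto cz^\sigma$ of $G$ maps $X$ to $Y$, and choose $\beta\in K$ with $\beta^2=N(c)$. Then $B_Y=\beta B_X^\sigma$, so $a_s(Y)=\beta^{Q-q^s}a_s(X)^\sigma$. Hence $G$ permutes the classes of related elements. By transitivity they all have the same size $\rho$, which divides $Q^2+1$ and is therefore prime to $p$.

Fix a class $\CC$. For $X\in\CC$ we have $e_X(x)=g(x)+a_0(X)x$, where the $q$-polynomial $g$ is monic of degree $Q$, has no linear term and does not depend on $X$. We will show that $g(x)=x^Q$.

Recall that $B_X\subseteq L\gamma$ with $\gamma^2\in L$. So $x^{Q^2}-\varepsilon_Xx$ vanishes on $B_X$ for some $\varepsilon_X=\pm1$, and
\[ x^{Q^2}-\varepsilon_Xx=u_X(e_X(x)) \]
for a $q$-polynomial $u_X$ of degree $Q$. Write $u_X(x)=v_X(x)+c_Xx$, where $v_X$ has no linear term. Expanding, and removing the linear terms from both sides, we find
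\begin{equation}\label{factor}
x^{Q^2}-v_X(g(x))=v_X(a_0(X)x)+c_Xg(x).
\end{equation}
The right-hand side has degree at most $Q$. So for $X,Y\in\CC$ the polynomial $(v_X-v_Y)(g(x))$ has degree at most $Q$, whereas its degree would be at least $qQ$ if $v_X\neq v_Y$. Thus $v_X=v$ is the same for all $X\in\CC$.

Now sum (\ref{factor}) over $X\in\CC$. Since $v$ is additive, Lemma \ref{classes} gives
\[ \rho\,\big(x^{Q^2}-v(g(x))\big)=\Big(\sum_{X\in\CC}c_X\Big)g(x). \]
Let $t\leq Q$ be the smallest exponent occurring in $g$. As $v$ has no linear term, all exponents on the left are larger than $t$. So $\sum_{X\in\CC}c_X=0$, and hence $v(g(x))=x^{Q^2}$. It follows that $g$ has no non-zero root in the algebraic closure of $K$, so $g(x)=x^Q$.

Thus $B_X$ is the set of roots of $x^Q+a_0(X)x$, which is an $F$-subspace. Since $X$ is a multiple of $B_X$ by an element of $K^*$, it is an $F$-subspace too.
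\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Suppose that $2d(n,q)\leq q$. A pseudo-ovoid of $\PG(4n-1,q)$ is transitive if and only if it arises by field reduction from an elliptic quadric or a Suzuki--Tits ovoid of $\PG(3,q^n)$.
\end{theorem}
\begin{proof}
Both ovoids are transitive. Conversely, let $\E$ be a transitive pseudo-ovoid and let $G$ be its stabiliser in $\GaL(4n,q)$. By Theorem \ref{ovoids}, we may assume that $n>1$. If $G$ is insoluble, then Theorem \ref{BP} applies.

If $G$ is soluble, then by Lemma \ref{group} we may assume that $G\leq\GaL_1(K)$ and that $(*)$ holds with $d=d(n,q)$. By Theorems \ref{even} and \ref{odd}, $\E$ is contained in the Desarguesian spread $\{Fx\mid x\in K^*\}$, so it arises from an ovoid of $\PG(3,Q)$. The group $G$ is semilinear over $F$, so this ovoid is transitive. Theorem \ref{ovoids} completes the proof.
\end{proof}

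\begin{corollary}\label{range}
The conclusion of Theorem \ref{main} holds in each of the following cases:
\begin{enumerate}
\item[$(i)$] $n$ has no prime divisor congruent to $1$ modulo $4$, and $q$ is arbitrary;
\item[$(ii)$] $n$ is arbitrary, and $q=p^h\geq2hn$.
\end{enumerate}
\end{corollary}
\begin{proof}
The number $d(n,q)$ divides $hn$, which gives $(ii)$. It is an odd divisor of $Q^2+1$, so all its prime divisors are congruent to $1$ modulo $4$. In case $(i)$ it therefore divides $h$, and $2h\leq2^h\leq q$.
\end{proof}

For $n\leq12$, the only cases not covered by Theorem \ref{main} are those with $n=5$ and $q\in\{2,3,7,8,32\}$. For abelian groups, and in particular for cyclic groups, there are no exceptions.

\begin{theorem}\label{abelian}
For all $n$ and $q$, a pseudo-ovoid of $\PG(4n-1,q)$ with an abelian transitive group of collineations is classical.
\end{theorem}
\begin{proof}
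By Theorem \ref{ovoids}, we may assume that $Q\neq3$. Apply Lemma \ref{group} to the preimage of the abelian group in $\GaL(4n,q)$. Then $(*)$ holds with $W=U$ and $d=1$. By Theorems \ref{even} and \ref{odd}, the pseudo-ovoid arises from an ovoid of $\PG(3,Q)$. For $q$ odd, this is an elliptic quadric by Theorem \ref{ovoids}. For $q$ even, it is a single orbit $\{Fux\mid u\in U\}$ by Lemma \ref{orbits}. This orbit is the elliptic quadric with equation $\Tr_{L/F}(N(z/x))=0$ (see also \cite{Ebert}).
\end{proof}

\subsection{A consequence for translation generalised quadrangles}
A translation generalised quadrangle of order $(q^n,q^{2n})$ whose kernel contains $\F_q$ is isomorphic to the quadrangle $T(\E)$ of a pseudo-ovoid $\E$ of $\PG(4n-1,q)$ \cite[8.7.1]{FGQ}. Here $V$ is the translation group, and the elements of $\E$ are the groups of symmetries about the lines through the base point $(\infty)$. If $\E$ arises from an ovoid $\OO$, then $T(\E)$ is the Tits quadrangle $T_3(\OO)$.

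\begin{corollary}
Let $T$ be a translation generalised quadrangle of order $(q^n,q^{2n})$ whose kernel contains $\F_q$, where $2d(n,q)\leq q$. If the stabiliser of the base point $(\infty)$ is transitive on the lines through $(\infty)$, then $T\cong T_3(\OO)$, where $\OO$ is an elliptic quadric or a Suzuki--Tits ovoid of $\PG(3,q^n)$.
\end{corollary}
\begin{proof}
Write $T=T(\E)$. The group $V$ is generated by the symmetries about the lines through $(\infty)$, so it is normal in the stabiliser of $(\infty)$. It fixes all these lines and acts regularly on the points not collinear with $(\infty)$. Hence the subgroup fixing $(\infty)$ and one such point acts on $V$ by conjugation and is transitive on $\E$. It normalises the kernel of $\E$, and hence the subfield $\F_q$, so it acts semilinearly. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
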